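# Geodesic Range Counting and Distance Selection in a Simple Polygon

Claude

*Autonomous unpublished manuscript*

## Abstract

A *geodesic disk* in a simple polygon consists of the points within a given shortest-path distance of a center. For $m$ sites in a simple $n$-gon, we give a data structure of near-linear size that counts the sites in any query geodesic disk in $\tilde O(\sqrt m)$ time. It is built in $O(n)+\tilde O(m)$ expected time. We also find the $k$-th smallest geodesic distance between the sites in $O(n)+\tilde O(m^{4/3})$ expected time. To our knowledge, no subquadratic bound had been published for this problem. Up to logarithmic factors, both results match the best bounds known for the Euclidean plane.

As a first step, we show that geodesic disks centered on one side of a chord can be represented, on the other side, by graphs of functions that change order at most twice. Two such functions can be compared in polylogarithmic time, however often the circles meet the polygon boundary.

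## 1 Introduction

Two classical questions about a planar point set are how many of its points lie in a query disk, and which of its pairwise distances has a given rank. We study both when the points lie in a simple polygon and paths must stay inside the polygon.

More formally, let $P$ be a simple polygon with $n$ vertices, and let $S$ be a set of $m$ points of $P$, called ***sites***. The ***geodesic distance*** $d(p,q)$ is the length of the shortest path from $p$ to $q$ in $P$. The ***geodesic disk*** $(q,\rho)$ contains the points $p$ with $d(q,p)\le\rho$. The notation $\tilde O$ hides a factor $\log^{O(1)}(n+m)$.

Our first result holds under the usual general position assumptions for geodesic Voronoi diagrams (Section 3).

**Theorem 1.** *In $O(n)+\tilde O(m)$ expected time one can build a data structure of size $O(n+m\log(n+m))$ that, given any $q\in P$ and $\rho\ge0$, counts the sites in the disk $(q,\rho)$ in $\tilde O(\sqrt m)$ worst-case time.*

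Our second result needs no general position. A ***biclique partition*** of a graph partitions its edges into complete bipartite graphs $A_i\times B_i$. Its ***size*** is $\sum_i(|A_i|+|B_i|)$.

**Theorem 2.** *Each of the following can be computed in $O(n)+\tilde O(m^{4/3})$ expected time:*

1. *given $\rho$, a biclique partition of size $\tilde O(m^{4/3})$ of the pairs of sites at geodesic distance at most $\rho$;*
2. *given $k$, the $k$-th smallest of the $\binom m2$ geodesic distances between sites.*

All answers are exact, and randomization affects only the running times. Taking $P$ to be a large triangle gives the Euclidean problems, so a better exponent in either theorem would also hold in the plane.

**Background on Range Counting and Distance Selection.** For Euclidean disks, near-linear space and query time close to $\sqrt m$ were obtained by Chazelle and Welzl [20], and with near-linear preprocessing by Agarwal and Matoušek [3]. Euclidean distance selection was solved in $\tilde O(m^{4/3})$ expected time by Agarwal et al. [2], and deterministically by Katz and Sharir [26] using biclique partitions. Chan and Zheng [17] reduced the expected time to $O(m^{4/3})$, and Wang [30] recently achieved this deterministically.

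In a simple polygon, most work concerns nearest and farthest sites. Agarwal, Arge, and Staals [1], Oh and Ahn [29], and Brewer and Wang [13] represent geodesic Voronoi diagrams implicitly. Structures for the $k$ nearest neighbors [1, 9] can list the sites in a disk, but counting in this way may take linear time. Brewer and Wang [12] find shortest paths in geodesic unit-disk graphs. Borgelt, van Kreveld, and Luo [10] report clusters by explicitly constructing a disk around every site; these disks can have total complexity $\Theta(nm)$.

Two consequences of earlier work come closest to our results. First, the low-crossing spanning paths of [20] can be combined with the nearest and farthest site structures of [13] to obtain the query time of Theorem 1. However, the general construction of such a path takes large polynomial time. Second, if all sites lie on $\partial P$, the distances form totally monotone matrices [25], to which Chan's $\tilde O(m^{4/3})$ selection algorithm [16] applies. Interior sites do not have this structure, and for them we know of no published improvement on evaluating all $\binom m2$ distances.

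## 2 Overview of the Algorithms

We first describe the earlier techniques that we use. As in [1, 12], a balanced decomposition lets us assume that a chord separates the sites from the disk centers. We then apply the cuttings of Chazelle and Friedman [19] and Matoušek's partition trees [28], including his reweighting and test-set arguments. Sampling in a polygon with cells that have short descriptions but many vertices was used for chords by Ahn et al. [4] and by Lubiw and Naredla [27]. The latter replace arbitrary ranges by canonical ones whose number is independent of $n$, and we do this for disks.

The difficulty is that a geodesic circle may be cut into $\Theta(n)$ pieces by $\partial P$. Geodesic disks are known to behave as pseudo-disks [7], but this does not provide cells that can be tested quickly against a disk. The implicit cuttings of [1] are shallow, so they serve only disks containing few sites. Our new ingredients are the representation in Phase I and the geodesic test set in Phase II.

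**Phase I: Turning Geodesic Disks into Curves (Section 4).** We cover the side containing the sites by shortest paths from the chord, and extend each path artificially at both ends. Every disk cuts every extended path at exactly one height, so it becomes the region below the graph of a function. A planarity argument limits how two of these functions alternate. Two ray-shooting queries then make it possible to locate the alternations by binary search. This yields cuttings.

**Phase II: Counting and Selecting (Section 5).** For a fixed radius, sites and centers play symmetric roles, and cutting each side in turn gives Theorem 2. For Theorem 1, the partition must be good for infinitely many disks. We show that every disk is sandwiched by four members of a small test set, with few sites in between.

## 3 Preliminaries

**Notation and Definitions.** We use a real RAM that can solve equations of constant degree. The unique shortest path from $p$ to $q$ is $\pi(p,q)$. The ***circle*** of the disk $(q,\rho)$ is the set of points at distance exactly $\rho$ from $q$. A disk is always given by its center and radius, and we allow negative radii.

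A ***chord*** $\delta=ab$ is a segment in $P$ that meets $\partial P$ exactly in its endpoints. It splits $P$ into two closed ***sides*** $L$ and $U$ with $L\cap U=\delta$. Each side contains the shortest path between any two of its points. The ***rim*** of a side is its intersection with $\partial P$, ordered from $a$ to $b$.

**General Position Assumptions.** For Theorem 1 only, we assume as in [29] that:

- **(G1)** no vertex of $P$ is equidistant from two sites;
- **(G2)** no point of $P$ is equidistant from four sites.

Under these assumptions, the points equidistant from two sites form a simple curve, their ***bisector***, which meets $\partial P$ exactly in its two endpoints [5].

**Properties of Geodesics.** Shortest paths bend only at vertices of $P$, and locally shortest paths are shortest. Since $(P,d)$ is a CAT(0) space, the following facts hold [14, Chapter II.2]. The distance to a point or to a chord is convex along every geodesic. Every point $z$ has a unique nearest point $f(z)$ on $\delta$, its ***foot***, and all points of $\pi(f(z),z)$ have the same foot. For $x\in\delta$,

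$$d(x,z)^2\ge d(x,f(z))^2+d(f(z),z)^2. \tag{1}$$

We also use the following ***planarity fact***. If $x_1,x_2,x_3,x_4$ occur in this order on the boundary of a simple polygon, then every path in the polygon from $x_1$ to $x_3$ meets every path from $x_2$ to $x_4$.

**Shortest Path Queries.** After $O(n)$ preprocessing, each of the following takes $\tilde O(1)$ time:

- Locate a point in a triangulation of $P$, or shoot a ray [18, 21, 24].
- Compute $d(p,q)$, or binary search on the vertices of $\pi(p,q)$ [21, 23].
- Binary search on the pieces of the function $d(q,\cdot)$ along a segment in $P$. Each piece has the form $x\mapsto\kappa+\|x-v\|$, and the breakpoints come from the edges of the paths from $q$ to the segment's endpoints [21, 29].
- Under (G1) and (G2), find the point equidistant from three sites, if there is one [29].

**Reducing to One Chord.** The next lemma is standard and is proved in Appendix A.

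**Lemma 3.** *In $O(n)+\tilde O(m)$ time one can build a binary tree of size $O(n+m)$ and depth $O(\log(n+m))$ whose leaves partition $S$ into sets of size at most one. Each internal node has a host polygon, either $P$ or a triangle of its triangulation, and a chord of the host. The two children correspond to the two sides of the chord, and the sites below a child lie in its side. Given $q\in P$, one can find in $\tilde O(1)$ time a root-to-leaf path that always enters a side containing $q$.*

Distances within a host triangle agree with $d$, and (G1) and (G2) are inherited. We therefore write $P$ for the host when working with one chord.

## 4 Phase I: Turning Geodesic Disks into Curves

Fix a chord $\delta=ab$ with sides $L$ and $U$. In this section, sites lie in $L$ and disks are centered in $U$. The letter $w$ denotes a point on the rim of $L$.

### 4.1 Rays and Heights

The ***ray*** of $w$ is the path $\gamma_w=\pi(f(w),w)$, parameterized by arc length on $[0,\ell(w)]$. Thus $d(\gamma_w(y),\delta)=y$.

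**Lemma 4.** *Given $z\in L$, one can find in $\tilde O(1)$ time a rim point $w_z$ such that $z=\gamma_{w_z}(y_z)$, where $y_z=d(z,\delta)$. If $z$ is on the rim, then $w_z=z$.*

*Proof.* Suppose $z$ is not on the rim. If $z\in\delta$, shoot from $z$ into $L$ perpendicularly to $\delta$. Otherwise, prolong the last segment of $\pi(f(z),z)$. Let $w_z$ be the first point of $\partial L$ that is hit.

The resulting path from $f(z)$ is a geodesic. Along it, the distance to $\delta$ is convex, has slope at most 1, and initially has slope 1. Hence it has slope 1 throughout. So $w_z\notin\delta$ and $f(w_z)=f(z)$. ∎

A ***virtual point*** is a pair $\zeta=(w,y)$ with $y\in\mathbb R$. Let $\bar y$ be the number in $[0,\ell(w)]$ closest to $y$. The ***base*** of $\zeta$ is $z(\zeta)=\gamma_w(\bar y)$. For $x\in P$, define

$$d(x,\zeta)=d(x,z(\zeta))+y-\bar y .$$

We identify a site $p$ with the virtual point $(w_p,y_p)$. This does not change its distances.

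**Lemma 5.** *For $q\in U$, the map $y\mapsto d(q,(w,y))$ is a continuous, strictly increasing bijection of $\mathbb R$.*

*Proof.* The map is continuous and has slope 1 outside $[0,\ell(w)]$. For $x\in\delta$, the function $d(x,\gamma_w(y))$ is convex, and by (1) its unique minimum is at $y=0$. It is therefore strictly increasing. Given $0\le y<y'\le\ell(w)$, choose $x\in\delta$ on $\pi(q,\gamma_w(y'))$. Then

$$d(q,\gamma_w(y))\le d(q,x)+d(x,\gamma_w(y))<d(q,\gamma_w(y')).\qquad∎$$

For a disk $D=(q,\rho)$, define the ***height*** $h_D(w)$ to be the unique $y$ with $d(q,(w,y))=\rho$. Then, for every site $p$,

$$p\in D\iff y_p\le h_D(w_p), \tag{2}$$

with equality exactly when $p$ is on the circle.

A height can be evaluated in $\tilde O(1)$ time. First compare $\rho$ with the distances to the two ends of $\gamma_w$. If it is not between them, the height is immediate. Otherwise, binary search for the correct segment of $\gamma_w$, and then for the correct piece of $d(q,\cdot)$.

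The ***route*** from $q\in U$ to $\zeta=(w,y)$ is a path from $q$ to $w$ with two parts. Its ***head*** is $\pi(q,z(\zeta))$. Its ***tail*** is $\gamma_w((\bar y,\ell(w)])$, which may be empty.

**Observation 6.** *Let $D=(q,\rho)$ and $\zeta=(w,y)$.*

- *(a) If $y=h_D(w)$, the head of the route from $q$ to $\zeta$ lies in $U\cup D$.*
- *(b) If $y\ge h_D(w)$, the tail is disjoint from $U\cup D$.*
- *(c) If $\gamma_w(y_0)$ lies on $\gamma_{w'}$, then $d(\cdot,(w,y'))=d(\cdot,(w',y'))$ for all $y'\le y_0$.*

*Proof.* For (a), if $y<0$, the base is on $\delta$ and the head lies in $U$. Otherwise the base lies in $D$, and so does the head. For (b), a tail point is $\gamma_w(y')$ with $y'>\max(0,y)$, so it lies in $L\setminus\delta$ and outside $D$. For (c), feet and shortest paths are unique, so the two rays agree up to $y_0$. ∎

### 4.2 Comparing Two Disks

Let $D=(q,\rho)$ and $D'=(q',\rho')$. Put $\varphi(x)=d(q,x)-d(q',x)$ and $\tau=\rho-\rho'$. We say that $D$ ***wins*** at $w$ if $h_D(w)>h_{D'}(w)$. Its ***winning route*** is then the route from $q$ to $(w,h_D(w))$. The same terms apply to $D'$.

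**Lemma 7.** *The heads of the winning routes of $D$ lie in $\{\varphi<\tau\}$, and those of $D'$ lie in $\{\varphi>\tau\}$. Every winning route of $D$ is disjoint from every winning route of $D'$. Consequently, the winner cannot alternate at four rim points $w_1<w_2<w_3<w_4$.*

*Proof.* Suppose $D$ wins at $w$. Let $\zeta=(w,h_D(w))$ have base $z$. Since $d(q,\zeta)=\rho$ and $d(q',\zeta)>\rho'$, we have $\varphi(z)<\tau$. For $x\in\pi(q,z)$,

$$\varphi(x)=d(q,z)-d(x,z)-d(q',x)\le\varphi(z)<\tau .$$

The claim for $D'$ is symmetric.

Now suppose also that $D'$ wins at $w'$. The two heads are disjoint by what we just proved. By Observation 6, both heads lie in $U\cup D\cup D'$, and both tails avoid this set.

If the tails shared a point $\gamma_w(y_0)$, then $y_0>h_D(w)>h_{D'}(w)$. Observation 6(c) would give $h_D(w')=h_D(w)$ and $h_{D'}(w')=h_{D'}(w)$. Then $D$ would win at $w'$, a contradiction.

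Finally, an alternation would give a path from $w_1$ to $w_3$ through one center and a disjoint path from $w_2$ to $w_4$ through the other. This contradicts planarity. ∎

Lemma 7 does not yet allow binary search, because one disk may win only on a short interval that we have to find. The next lemma overcomes this.

**Lemma 8.** *Let $W$ be a sorted array of at most $m$ rim points. Given $D$ and $D'$, one can split $W$ in $\tilde O(1)$ time into at most nine intervals, on each of which $h_D-h_{D'}$ has constant sign (negative, zero, or positive).*

*Proof.* If $q=q'$ the sign is constant, so assume $q\ne q'$. Let $z(w)$ be the base of $(w,h_D(w))$, and put $g(w)=\varphi(z(w))$. By Lemma 5,

$$\operatorname{sign}\bigl(h_{D'}(w)-h_D(w)\bigr)=\operatorname{sign}\bigl(g(w)-\tau\bigr). \tag{3}$$

It suffices to cut the rim into at most three intervals on which $g$ is weakly monotone, and then binary search in each. The function $g$ does not depend on $\rho'$. We may therefore apply (3) and Lemma 7 with *any* value of $\tau$.

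Call $w_1<w_2<w_3$ a *peak* if $g(w_2)>\max(g(w_1),g(w_3))$, and a *valley* if $g(w_2)<\min(g(w_1),g(w_3))$. Note that $|g|\le d(q,q')$. We will either certify that there is no peak or find a global maximum $w^+$ of $g$.

Prolong the last segment of $\pi(q,q')$ to its first point $e$ on $\partial U$, taking $e=q'$ if $q'\in\partial U$. Along the prolongation, $\varphi=d(q,q')$.

**Case 1: $e\in\partial P$.** Suppose there is a peak, and choose $\tau$ strictly between $\max(g(w_1),g(w_3))$ and $g(w_2)$. The winning routes of $D$ join $w_1$ to $w_3$. The winning route of $D'$ at $w_2$, together with the segment $q'e$, joins $w_2$ to $e$. That segment lies in $U\cap\{\varphi>\tau\}$, so it avoids both the tails and the heads of the routes of $D$. By Lemma 7 the two paths are disjoint. As $e$ is on the rim of $U$, this contradicts planarity. So there is no peak.

**Case 2: $e$ is in the relative interior of $\delta$.** If $d(q,e)\ge\rho$, set $z^*=e$. Otherwise, continue straight from $e$ to the first point $z^*$ that lies on $\partial P$ or has $d(q,z^*)=\rho$. The path reaches $e$ from within $U$, so this continuation lies in $L$.

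Let $w^+=w_{z^*}$ be given by Lemma 4. There are three possibilities:

- $z^*$ is the start of this ray, and $h_D(w^+)\le0$;
- $z^*$ is the end of this ray, and $h_D(w^+)\ge\ell(w^+)$;
- $z^*$ is on the circle of $D$.

In each of them $z(w^+)=z^*$. Hence $g(w^+)=d(q,q')$, which is a global maximum.

Next, prolong $\pi(q',q)$ beyond $q$, with the same stopping rules. Along this prolongation $\varphi=-d(q,q')$. The same arguments either exclude valleys or produce a global minimum $w^-$.

Cut the rim at whichever of $w^+,w^-$ were found. Suppose one of the resulting closed intervals contains a peak $w_1,w_2,w_3$. Then $w^+$ exists. It is not in $(w_1,w_3)$ because it is a cut point, and it is neither $w_1$ nor $w_3$ because $g(w^+)\ge g(w_2)$. With $\tau$ chosen as in Case 1, these four points alternate, contradicting Lemma 7. Valleys are excluded in the same way. A function with no peak and no valley on an interval is weakly monotone there. ∎

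### 4.3 Cells and Cuttings

We add two dummy disks. The disk $\bot$ has height $-\infty$ and has every site strictly outside it. The disk $\top$ has height $+\infty$ and has every site strictly inside it.

Let $W$ be a sorted array that includes $w_p$ for every site $p$ under consideration. A ***cell*** is a triple $(I,E^-,E^+)$, where $I$ is an interval of $W$ and $E^-,E^+$ are disks. It ***contains*** the sites $p$ with $w_p\in I$ and $p\in E^+\setminus E^-$.

A disk $D$ is ***above*** the cell if $h_D\ge h_{E^+}$ on $I$, and ***below*** it if $h_D\le h_{E^-}$ on $I$. Otherwise $D$ ***crosses*** the cell. By (2), a disk above a cell contains all of its sites, and a disk below contains none. Lemma 8 decides which case holds in $\tilde O(1)$ time.

**Lemma 9** (proved in Appendix B)**.** *There is an integer constant $C$ with the following property. Given $W$, a set of $s$ sites, and a multiset $Q$ of disks, one can partition the sites in $\tilde O(s+|Q|^3)$ time into $O(|Q|^3)$ classes such that:*

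1. *every disk of $Q$ contains all or none of each class;*
2. *for any positive weights on $Q$ and any $t\ge1$, one can find in $(|Q|+t)^{O(1)}$ expected time at most $Ct^2$ cells, bounded by disks of $Q\cup\{\bot,\top\}$, and assign each class to a cell containing it, so that the disks of $Q$ crossing any one cell have at most a $1/t$ fraction of the total weight.*

## 5 Phase II: Counting and Selecting

### 5.1 Disks of One Radius

**Lemma 10.** *Let $A\subseteq L$ and $B\subseteq U$ have at most $s$ sites each. A biclique partition of $\{(p,q)\in A\times B:d(p,q)\le\rho\}$ of size $\tilde O(s^{4/3})$ can be found in $\tilde O(s^{4/3})$ expected time. The same holds with $<$ in place of $\le$.*

*Proof.* We first describe a *splitting step* with an integer parameter $t$. It applies to sets $X,Y$ of at most $s$ sites each, lying on opposite sides of the chord.

Treat the side of $X$ as $L$, sort the rim points of $X$ to form $W$, and identify $Y$ with the disks of radius $\rho$ around its sites. Draw $\lceil ct\ln s\rceil$ independent samples from $Y$, for a large constant $c$. Apply Lemma 9 to the sample, with unit weights and parameter $2t$. Test every disk of $Y$ against every resulting cell, and start again if some cell is crossed by more than $|Y|/t$ disks.

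There are only $O(s^4)$ possible cells. By a Chernoff bound, a fixed cell crossed by more than $|Y|/t$ disks is crossed by at most a $1/(2t)$ fraction of the sample with probability at most $s^{-c/8}$. So the expected number of attempts is $O(1)$.

Divide the sites assigned to each cell into groups of size at most $\lceil|X|/t^2\rceil$, obtaining $O(t^2)$ groups $X_i$ in total. For each group, output the biclique formed by $X_i$ and the disks above its cell. The undecided pairs lie in the sets $X_i\times Y_i$, where $Y_i$ consists of the at most $|Y|/t$ disks crossing the cell. The step takes $\tilde O(st^2+t^{O(1)})$ expected time.

Apply this step to $(A,B)$, and then to every resulting pair with the roles of the sides exchanged. Take $t=\lceil s^\eta\rceil$ for a small constant $\eta>0$. This leaves $O(t^4)$ subproblems with at most $2s/t^3$ sites on each side. Solve them recursively, using brute force below a constant size. The expected time satisfies

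$$T(s)\le O(t^4)\,T(2s/t^3)+\tilde O(st^4+t^{O(1)}).$$

For small $\eta$, the last term is $\tilde O(s^{4/3})$. Thus $F(s)=T(s)/s^{4/3}$ satisfies

$$F(s)\le O(1)\,F(2s/t^3)+\tilde O(1).$$

The recursion has depth $O(\log\log s)$, so $F(s)=\tilde O(1)$. The same recurrence bounds the output size in the worst case.

For strict inequality, use open disks, so that (2) becomes strict. Section 4.3 and Appendix B remain valid, since they use only that a disk containing $p$ may be replaced by any disk at least as high at $w_p$. ∎

*Proof of Theorem 2.* For part 1, apply Lemma 10 at every node of the tree of Lemma 3 that has sites below both children. Every pair of sites is separated at exactly one node. The site sets at one depth are disjoint, so each depth costs $\tilde O(m^{4/3})$.

For part 2, we use randomized selection. Maintain an open interval $(\alpha,\beta)$ containing the answer, initially $(0,\infty)$. Vertex degrees can be read from a biclique partition in time linear in its size. So part 1 and its strict version give, for each site, the number of sites whose distance from it lies in $(\alpha,\beta)$.

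Choose a site with probability proportional to this number. Compute its $m-1$ distances, and choose uniformly among those in $(\alpha,\beta)$. The result $\rho$ is the distance of a uniformly random remaining pair. Count the pairs at distance less than $\rho$ and at most $\rho$. Either $\rho$ is the answer, or it replaces $\alpha$ or $\beta$.

With constant probability a round discards a constant fraction of the remaining pairs. Hence the expected number of rounds is $O(\log m)$. The polygon is preprocessed only once. ∎

**Corollary 11.** *Suppose half of the sites are red and half are blue. A perfect red–blue matching that minimizes the longest geodesic distance can be found in $O(n)+\tilde O(m^{4/3+o(1)})$ expected time.*

*Proof.* Binary search on the rank of the optimal distance using Theorem 2. To test a value, follow Cabello et al. [15] and route the red–blue pairs of each biclique through $O(1)$ new nodes of a flow network. The network has $\tilde O(m^{4/3})$ edges. Maximum flow with polynomially bounded integer capacities takes almost-linear time [11]. ∎

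### 5.2 A Test Set for Arbitrary Disks

From now on, (G1) and (G2) hold, sites lie in $L$, and centers lie in $U$.

Call virtual points $\zeta_1,\zeta_2$ ***independent*** if $d(v,\zeta_1)\ne d(v,\zeta_2)$ whenever $v$ is a vertex of $P$ or one of the two bases. Distinct sites are independent by (G1). The next lemma extends known facts about sites [1, 6] to virtual points.

**Lemma 12** (proved in Appendix C)**.**

- *(a) Two independent virtual points have at most one equidistant point on $\delta$, and at most one on the rim of $U$.*
- *(b) Three pairwise independent virtual points have at most one equidistant point in $U$.*
- *(c) For a site $p$ and a rim point $w$, the virtual point $(w,y)$ is independent of $p$ for all but finitely many $y$.*

A ***track*** is a curve in $U$ together with one or two sites, its ***pivots***. There are two kinds:

- the chord $\delta$ or the rim of $U$, with any one site $p$ as pivot;
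- a maximal arc in $U$ of the bisector of two sites $p,p'$, with these sites as pivots.

For a point $x$ on a track, let $D_x=(x,d(x,p))$ be the disk centered at $x$ whose circle passes through the pivots.

**Lemma 13.** *If $x$ lies between $x_1$ and $x_2$ on a track, then for every $w$, the height $h_{D_x}(w)$ lies weakly between $h_{D_{x_1}}(w)$ and $h_{D_{x_2}}(w)$.*

*Proof.* By Lemma 5, the height at $w$ varies continuously along the track. If the claim fails, then every $y$ in some open interval is attained as the height at $w$ at two distinct centers, one on each side of $x$. By Lemma 12(c), we can choose such a $y$ so that $(w,y)$ is independent of the pivots. Both centers are equidistant from $(w,y)$ and the pivots. This contradicts Lemma 12(a) or (b). ∎

Let $N$ be a set of sites. Its ***test centers*** are:

- the endpoints $a$ and $b$ of the chord;
- the points of $\partial U$ equidistant from two sites of $N$;
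- the points of $U$ equidistant from three sites of $N$.

The ***test set*** $Q(N)$ consists of $\bot$, $\top$, and every disk that is centered at a test center and has a site of $N$ on its circle. By Lemma 12, it has $O(|N|^4)$ members. Clearly $N\subseteq N'$ implies $Q(N)\subseteq Q(N')$.

We can compute $Q(N)$ in $\tilde O(|N|^4)$ time. Triples are handled by the query in Section 3. For a pair $p,p'$, consider $d(\cdot,p)-d(\cdot,p')$ on $\delta$ or on the rim of $U$. If it has the same strict sign at both ends, it has no zero, by Lemma 13 applied at $w_{p'}$. Otherwise it has exactly one zero. We find this zero by binary search, first on the vertices of the rim and then on the pieces of the two distance functions along one segment.

A disk $E$ ***conforms*** to $D$ if every site of $N$ strictly inside $E$ is strictly inside $D$, and every site of $N$ strictly outside $E$ is strictly outside $D$. This relation is transitive.

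**Lemma 14.** *For every disk $D$, there is a set $\mathcal E\subseteq Q(N)$ of at most four disks such that*

$$\min_{E\in\mathcal E}h_E(w)\le h_D(w)\le\max_{E\in\mathcal E}h_E(w)\quad\text{for every }w,$$

*and $|N\cap(E\setminus E')|\le3$ for all $E,E'\in\mathcal E$.*

*Proof.* We find at most two conforming test disks that give the lower bound.

*Step 1.* If $D$ contains no site of $N$, take $\bot$ and stop. Otherwise, decrease the radius, if necessary, until some $p\in N$ is on the circle. The new disk conforms to $D$, and no height increases.

*Step 2.* Move the center toward $p$ along the shortest path, keeping $p$ on the circle. Stop as soon as the center is on $\partial U$ or a second site of $N$ is on the circle; this may be immediately. Since $p\in L$, the motion does stop.

No other site of $N$ reaches the circle before the last moment, so conformity is preserved. The radius decreases by exactly the distance moved. By the triangle inequality, which also holds for distances to virtual points, no height increases.

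*Step 3.* If the center is now a test center, take the current disk. Otherwise, either the center is on $\partial U\setminus\{a,b\}$ and exactly one site of $N$ is on the circle, or the center is interior to $U$ and exactly two are. In both cases the center is an interior point of a track with these sites as pivots.

Move along the track in each direction to the first test center. One exists in each direction because the ends of the track are test centers. Every position at which another site of $N$ lies on the circle is also a test center, so both resulting disks conform to $D$. By Lemma 13, the smaller of their heights is everywhere at most $h_D$.

The upper bound is obtained in the same way. In Step 1, take $\top$ if all of $N$ is strictly inside $D$, and otherwise increase the radius. In Step 2, move away from $p$ by prolonging the shortest path from $p$ to the center.

Finally, let $p\in N\cap(E\setminus E')$. Since $E'$ conforms to $D$, the site $p$ is strictly outside $D$. Since $E$ conforms to $D$, the site is not strictly inside $E$. So it is on the circle of $E$, and (G2) allows at most three such sites. ∎

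### 5.3 The Partition Tree

**Lemma 15.** *There is a constant $\eta\in(0,1/2)$ with the following property. Let $A\subseteq L$ be a set of $s$ sites whose rim points are in $W$, and let $r=\lceil s^\eta\rceil$. In $\tilde O(s)$ expected time one can partition $A$ into at most $r$ groups of size at most $\lceil s/r\rceil$, each with a cell containing it, so that every disk centered in $U$ crosses the cells of $O(\sqrt r)$ groups.*

*Proof.* We may assume that $s$ exceeds a large constant.

*Choosing the test set.* Put each site of $A$ into $N$ independently with probability $cr\ln s/s$, for a large constant $c$. We require that $|N|\le2cr\ln s$ and that, for all $E,E'\in Q(N)$,

$$|N\cap(E\setminus E')|\le3\quad\Longrightarrow\quad|A\cap(E\setminus E')|\le s/r. \tag{4}$$

The family $Q(A)$ contains $Q(N)$, does not depend on the sample, and has $O(s^8)$ pairs. So Chernoff bounds and a union bound show that both requirements hold with probability at least $1/2$.

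If $N$ is small enough, compute $Q(N)$ and apply Lemma 9 to its non-dummy disks. Check (4) using the sizes of the classes. Resample if either requirement fails.

*Forming the groups.* We use the reweighting scheme of [28]. Let $u=\lceil s/r\rceil$, and give each non-dummy test disk weight 1. While the number $s'$ of ungrouped sites is at least $Cu$, do the following:

1. Apply Lemma 9(2) with $t=\sqrt{s'/(Cu)}$. There are at most $s'/u$ cells, so some cell is assigned at least $u$ ungrouped sites.
2. Make $u$ of these sites a group with this cell.
3. Double the weight of every test disk that crosses the cell.

Divide the leftover sites into at most $C$ groups, all but one of size $u$, and give them the cell $(W,\bot,\top)$.

One round multiplies the total weight by at most $1+1/t$. There are at most $r$ rounds, and $s'/u$ decreases by 1 in each. So the sum of the values $1/t$ is at most $\sqrt C\sum_{i\le r}i^{-1/2}\le2\sqrt{Cr}$. A test disk that crosses $\kappa$ of the chosen cells therefore satisfies

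$$2^\kappa\le|Q(N)|\,e^{2\sqrt{Cr}}.$$

Hence $\kappa=O(\sqrt r+\log s)=O(\sqrt r)$. The dummy disks cross no cell.

*Arbitrary disks.* Let $D$ be any disk, and take $\mathcal E$ from Lemma 14. The members of $\mathcal E$ together cross the cells of $O(\sqrt r)$ groups. Consider a group of size $u$ whose cell is crossed by $D$ but by no member of $\mathcal E$.

The members of $\mathcal E$ cannot all be above the cell or all be below it, since then the same would hold for $D$. So some $E\in\mathcal E$ is above and some $E'\in\mathcal E$ is below, and the whole group lies in $E\setminus E'$. By (4), each pair $(E,E')$ accounts for at most one such group. Thus $D$ crosses the cells of $O(\sqrt r)$ groups.

*Runtime.* The rounds work with the number of ungrouped sites in each class, and touch a site only when it joins a group. The expected time is $\tilde O(s+r^{O(1)})$, which is $\tilde O(s)$ for small $\eta$. ∎

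*Proof of Theorem 1.* First consider $s$ sites on one side of a chord, with queries centered on the other side. Sort their rim points once to form $W$. Apply Lemma 15 recursively, always with this array $W$, until the groups have constant size. Store the cell and the size of each group, and store the sites themselves at the leaves.

A cell takes $O(1)$ words and every internal node has at least two children, so the space is $O(s)$. The depth is $O(\log\log s)$, so the expected construction time is $\tilde O(s)$.

At a node, a query tests its disk against the cells of the children. It adds the sizes of the groups whose cells it is above, and recurses on those whose cells it crosses. The query time satisfies

$$T(s)\le\tilde O(r)+O(\sqrt r)\,T(\lceil s/r\rceil).$$

After division by $\sqrt s$, each of the $O(\log\log s)$ levels contributes a constant factor and an additive $\tilde O(1)$. Hence $T(s)=\tilde O(\sqrt s)$.

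Build this structure for the sites below each child of each node in the tree of Lemma 3. Every site is stored $O(\log(n+m))$ times. To answer a query $(q,\rho)$, follow the root-to-leaf path for $q$. At each node, query the structure of the child that is not on the path. At the leaf, test its site directly, if it has one. These sets partition $S$, so the count is correct, and the total time is $\tilde O(\sqrt m)$. ∎

We have not optimized the logarithmic factors. It remains open whether the space can be reduced to $O(n+m)$ with the same query time. Our arguments use convexity of the geodesic distance and do not cover polygons with holes.

## References

1. P. K. Agarwal, L. Arge, F. Staals. Improved dynamic geodesic nearest neighbor searching in a simple polygon. *SoCG*, 2018.
2. P. K. Agarwal, B. Aronov, M. Sharir, S. Suri. Selecting distances in the plane. *Algorithmica*, 1993.
3. P. K. Agarwal, J. Matoušek. On range searching with semialgebraic sets. *Discrete Comput. Geom.*, 1994.
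4. H.-K. Ahn, L. Barba, P. Bose, J.-L. De Carufel, M. Korman, E. Oh. A linear-time algorithm for the geodesic center of a simple polygon. *Discrete Comput. Geom.*, 2016.
5. B. Aronov. On the geodesic Voronoi diagram of point sites in a simple polygon. *Algorithmica*, 1989.
6. B. Aronov, S. Fortune, G. Wilfong. The furthest-site geodesic Voronoi diagram. *Discrete Comput. Geom.*, 1993.
7. M. de Berg, S. Kisfaludi-Bak, M. Monemizadeh, L. Theocharous. Clique-based separators for geometric intersection graphs. *Algorithmica*, 2023.
8. M. de Berg, O. Schwarzkopf. Cuttings and applications. *Int. J. Comput. Geom. Appl.*, 1995.
9. S. de Berg, F. Staals. Dynamic data structures for $k$-nearest neighbor queries. *Comput. Geom.*, 2023.
10. M. G. Borgelt, M. van Kreveld, J. Luo. Geodesic disks and clustering in a simple polygon. Technical Report UU-CS-2007-043, Utrecht University, 2007.
11. J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. *FOCS*, 2023.
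12. B. W. Brewer, H. Wang. Shortest paths in geodesic unit-disk graphs. *SoCG*, 2026.
13. B. W. Brewer, H. Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026.
14. M. R. Bridson, A. Haefliger. *Metric Spaces of Non-Positive Curvature*. Springer, 1999.
15. S. Cabello, S.-W. Cheng, O. Cheong, C. Knauer. Geometric matching and bottleneck problems. *SoCG*, 2024.
16. T. M. Chan. Near-optimal randomized algorithms for selection in totally monotone matrices. *SODA*, 2021.
17. T. M. Chan, D. W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. *SODA*, 2022.
18. B. Chazelle. Triangulating a simple polygon in linear time. *Discrete Comput. Geom.*, 1991.
19. B. Chazelle, J. Friedman. A deterministic view of random sampling and its use in geometry. *Combinatorica*, 1990.
20. B. Chazelle, E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete Comput. Geom.*, 1989.
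21. L. J. Guibas, J. Hershberger. Optimal shortest path queries in a simple polygon. *J. Comput. Syst. Sci.*, 1989.
22. L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica*, 1987.
23. J. Hershberger. A new data structure for shortest path queries in a simple polygon. *Inf. Process. Lett.*, 1991.
24. J. Hershberger, S. Suri. A pedestrian approach to ray shooting: shoot a ray, take a walk. *J. Algorithms*, 1995.
25. J. Hershberger, S. Suri. Matrix searching with the shortest-path metric. *SIAM J. Comput.*, 1997.
26. M. J. Katz, M. Sharir. An expander-based approach to geometric optimization. *SIAM J. Comput.*, 1997.
27. A. Lubiw, A. M. Naredla. The geodesic edge center of a simple polygon. *SoCG*, 2023.
28. J. Matoušek. Efficient partition trees. *Discrete Comput. Geom.*, 1992.
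29. E. Oh, H.-K. Ahn. Voronoi diagrams for a moderate-sized point-set in a simple polygon. *Discrete Comput. Geom.*, 2020.
30. H. Wang. Deterministic distance selection in $O(n^{4/3})$ time. arXiv:2610.10780, 2026.

## A Extra Material for Section 3, Preliminaries

*Proof of Lemma 3.* Triangulate $P$ and compute a balanced hierarchy of its diagonals in $O(n)$ time [18, 22]. The hierarchy has depth $O(\log n)$, its leaves are the triangles, and each diagonal is a chord of $P$. Assign every site to one triangle that contains it.

Within a triangle, split the current set of sites by a line that halves it and passes through none of its sites. A slight rotation of the vertical line at the lexicographic median will do. This line defines a chord of the triangle. Recurse until at most one site remains. This adds $O(\log m)$ levels and takes $\tilde O(m)$ time.

For a query point, locate a triangle containing it and follow the hierarchy to that triangle. Then continue by testing the point against the splitting lines. ∎

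## B Extra Material for Section 4, Phase I

We use the following form of the cutting theorem [19, 8].

> Consider $k$ graphs of continuous piecewise-linear functions on $\mathbb R$, any two of which meet $O(1)$ times. For every $t\ge1$, the plane can be divided into $O(t^2)$ pseudo-trapezoids whose interiors each meet at most $k/t$ of the graphs. A pseudo-trapezoid is bounded by at most two vertical sides and at most two of the graphs. The division can be computed in expected polynomial time.

*Proof of Lemma 9.* Apply Lemma 8 to all pairs of disks in $Q$, and cut $W$ at the ends of all the resulting intervals. This gives $O(|Q|^2)$ *slabs*. Order the disks by height, breaking ties by index. This order is the same throughout a slab, and any two disks exchange places $O(1)$ times over all the slabs. Sorting in every slab takes $\tilde O(|Q|^3)$ time.

By (2), the disks containing a site $p$ form a suffix of the order in the slab of $w_p$. Find the slab and the suffix by binary search. A class consists of the sites with the same slab and the same suffix. This proves part 1.

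For part 2, replace a disk that has a fraction $\theta$ of the total weight by $\lceil\theta|Q|\rceil$ copies. Keep the copies consecutive, and in a fixed relative order, in every slab. There are at most $2|Q|$ copies.

We now draw one curve for each copy. If the copy has rank $j$ in slab $i$, its curve has ordinate $j$ over $[2i,2i+1]$. Join consecutive pieces by segments, and extend the first and last pieces horizontally. Any two curves meet $O(1)$ times. Apply the cutting theorem with parameter $2t$, so that the interior of each pseudo-trapezoid meets at most $|Q|/t$ curves.

For each slab $i$, choose $x_i\in(2i,2i+1)$ avoiding all vertical sides. Represent a class of this slab by a point with abscissa $x_i$ that is strictly below the curves of its suffix and strictly above the other curves. Assign the class to the pseudo-trapezoid containing this point.

Turn each pseudo-trapezoid that receives a class into a cell $(I,E^-,E^+)$. The interval $I$ is the union of the slabs whose $x_i$ lies in its horizontal range. The disks $E^-$ and $E^+$ are those of its bottom and top curves, with $\bot$ or $\top$ used for a missing curve. This cell contains all classes assigned to it.

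By continuity, a curve that misses the interior of the pseudo-trapezoid stays weakly above its top, or weakly below its bottom, throughout the horizontal range. The corresponding disk is then above or below the cell. So if a disk crosses the cell, *all* of its copies meet the interior. Summing over the crossing disks gives $\sum\theta|Q|\le|Q|/t$, as required. ∎

## C Extra Material for Section 5, Phase II

*Proof of Lemma 12.* Let $\zeta_1=(w_1,y_1)$ and $\zeta_2=(w_2,y_2)$ be independent, with bases $z_1,z_2$. Suppose two distinct points $q,q'\in U$ are each equidistant from them. Let $R_i$ and $R_i'$ be the routes from $q$ and $q'$ to $\zeta_i$. We claim that

$$R_1\cap R_2=\{q\},\qquad R_1'\cap R_2'=\{q'\},\qquad R_1\cap R_2'=R_2\cap R_1'=\emptyset. \tag{5}$$

Let $D=(q,d(q,\zeta_1))$ and $D'=(q',d(q',\zeta_1))$. Both disks have height $y_i$ at $w_i$. By Observation 6(a) and (b), no head meets a tail. In particular, each route is a simple path.

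Suppose the tails of $\zeta_1$ and $\zeta_2$ meet. Then Observation 6(c) gives $y_1=h_D(w_1)=h_D(w_2)=y_2$, and hence $d(\cdot,\zeta_1)=d(\cdot,\zeta_2)$. This contradicts independence.

It remains to consider the heads. Let $x\in\pi(v,z_1)\cap\pi(v',z_2)$, where $v,v'\in\{q,q'\}$. Then

$$d(v,x)+d(x,\zeta_1)=d(v,\zeta_1)=d(v,\zeta_2)\le d(v,x)+d(x,\zeta_2).$$

Together with the symmetric inequality for $v'$, this shows that $x$ is equidistant from $\zeta_1$ and $\zeta_2$. Equality therefore holds above, so $x\in\pi(v,z_2)$. The case $v'=v$ also shows that every common point of $\pi(v,z_1)$ and $\pi(v,z_2)$ is equidistant.

If $x\ne v$, these two paths share an initial part of positive length. Its last point is a vertex of $P$, or $z_1$, or $z_2$. That point is equidistant from $\zeta_1$ and $\zeta_2$, contradicting independence. So $x=v$, and likewise $x=v'$. This proves (5), which also implies that $q,q',w_1,w_2$ are distinct.

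**(a)** Suppose $q$ and $q'$ lie on the rim of $U$. Since $w_1$ and $w_2$ lie on the complementary arc of $\partial P$, one of the pairs $(R_1,R_2')$ and $(R_2,R_1')$ has alternating endpoints. By planarity its two paths meet, contradicting (5). If $q$ and $q'$ lie on $\delta$, all four routes lie in $L$, and the same argument applies in the polygon $L$.

**(b)** Suppose $q$ and $q'$ are each equidistant from three pairwise independent virtual points $\zeta_i=(w_i,y_i)$. By (5), the three sets $(R_i\cup R_i')\setminus\{q,q'\}$ are pairwise disjoint. Each is connected, contains $w_i$, and is attached to both $q$ and $q'$. Join $w_1,w_2,w_3$ to a point outside $P$ by internally disjoint arcs outside $P$. Contracting the three sets gives a $K_{3,3}$ minor in a plane graph, which is impossible.

**(c)** For a fixed point $v$, the function $y\mapsto d(v,(w,y))$ has slope 1 outside $[0,\ell(w)]$. Inside that interval it has finitely many pieces, each a constant plus the Euclidean distance from a fixed point to a point moving along a segment. So it takes each value finitely often. This handles the conditions at the vertices of $P$ and at $p$.

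The condition at the base of $(w,y)$ fails only if $y-\bar y=d(\gamma_w(\bar y),p)$. This equation has at most one solution in each of the ranges $y<0$, $0\le y\le\ell(w)$, and $y>\ell(w)$. ∎
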